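\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath,times,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{Aus}{Austin's theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\rmM}{\mathbf{M}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Szeg\H{o}'s limit theorem over arbitrary countable groups}
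\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin has shown that the normalized Toeplitz determinants of a positive definite function on an amenable group converge along F\o lner sequences to a Fuglede--Kadison determinant. Here we allow any sequence of finite sets in any countable group. Provided the Fuglede--Kadison determinant is positive, we find necessary and sufficient conditions for this convergence. We also identify the limit along locally convergent sequences that are not F\o lner, and bound the error on a single finite set with optimal constants.

These results answer two questions of Austin about amenability and isoperimetry. As an application, we show that an invariant determinantal measure on any countable group dominates the product measure whose density is its Fuglede--Kadison determinant, as conjectured by Lyons. The conjectured optimality of this density holds for all kernels precisely when the group is amenable.
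\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{When does Szeg\H{o}'s limit theorem hold?}

Take a finite measure on the circle, and let $w$ be the density of its absolutely continuous part. Szeg\H{o}'s limit theorem says that the $n^{\mathrm{th}}$ root of its $n$-by-$n$ Toeplitz determinant tends to $\exp\int\log w$; see~\cite[Chap.~2]{Sim}.

To state the counterpart for a countable group $\G$, let $\phi:\G\to\rmM_k$ be a positive definite function with values in the $k$-by-$k$ complex matrices. Each finite subset $F$ of $\G$, always assumed nonempty, gives a positive semi-definite block matrix
\[\phi[F] := [\phi(g^{-1}h):\ g,h\in F].\]
Relative to the left regular representation $\lambda$, there is a Lebesgue decomposition $\phi=\phi_\ac+\phi_\sing$. The first summand is the kernel of a non-negative, possibly unbounded operator $A$ on $\ell^2(\G;\bbC^k)$ that commutes with left translations. We call $A$ the \textbf{density} of $\phi$. For an operator $B$ that commutes with left translations, let $B(s)$ be its $(e,s)$ block, and let $\tau(B):=\tr B(e)$. The \textbf{Fuglede--Kadison determinant} of $\phi$ is
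\[\Delta\phi:=\exp\tau(\log A)\in[0,\infty).\]
Subsection~\ref{subs:density} makes these definitions precise.

Given a subgroup $\Lambda$ of $\G$, we say that a sequence $(F_n)$ of finite subsets of $\G$ is \textbf{right F\o lner for $\Lambda$} if $|F_ns\setminus F_n|=o(|F_n|)$ for every $s\in\Lambda$. Our starting point is~\cite[Thm.~1]{Aus}:

\begin{Aus}
If $(F_n)$ is right F\o lner for $\G$, then
\begin{equation}\label{eq:Szego}
(\det\phi[F_n])^{1/|F_n|}\to\Delta\phi\qquad\hbox{as}\ n\to\infty.
\end{equation}
\end{Aus}

This followed results of Deninger~\cite{Den} and Li and Thom~\cite{LiTho} for bounded densities, and of Guo, Li and Zhou~\cite{GLZ} for integrable densities on tori.

Our first theorem assumes nothing about the group or the sequence, and replaces the F\o lner hypothesis by conditions that are also necessary. Let $\Lambda_\phi$ be the subgroup generated by $\{s:\phi_\ac(s)\neq0\}$. Call a positive definite function $\psi$ \textbf{negligible along $(F_n)$} if, for every $\eps>0$, only $o(|F_n|)$ eigenvalues of $\psi[F_n]$ exceed $\eps$.

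\begin{mainthm}\label{main:iff}
Let $\G$ be a countable group, let $\phi:\G\to\rmM_k$ be positive definite, and let $(F_n)$ be any sequence of finite subsets of $\G$. If $\Delta\phi>0$, then~\eqref{eq:Szego} holds if and only if both of the following do:
\begin{itemize}
\item[i.] $(F_n)$ is right F\o lner for $\Lambda_\phi$;
\item[ii.] $\phi_\sing$ is negligible along $(F_n)$.
\end{itemize}
If $\Delta\phi=0$, then (i) and (ii) still imply~\eqref{eq:Szego}.
\end{mainthm}

A right F\o lner sequence for $\G$ always satisfies (ii), by Lemma~\ref{lem:Folner-negligible}. So Theorem~\ref{main:iff} contains Austin's theorem, whose statement we do not use. The converse direction can fail when $\Delta\phi=0$; see Subsection~\ref{subs:rmks}. However, $\phi+\delta_eI_k$ always has positive determinant, and it has the same subgroup and singular part as $\phi$. Thus, for every $\phi$, conditions (i) and (ii) are equivalent to~\eqref{eq:Szego} for $\phi+\delta_eI_k$.

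Austin also proves that every $\phi$ on every countable group satisfies
\begin{equation}\label{eq:inf}
\Delta\phi\le\inf_F\,(\det\phi[F])^{1/|F|}.
\end{equation}
He asks in~\cite[Prob.~3.7]{Aus} whether $\G$ must be amenable if equality holds for all the functions $\langle\lambda(\cdot)a,a\rangle$ with $a\in\bbC[\G]$. The answer is yes, and a single function is enough to detect this.

\begin{cor}\label{cor:inf}
Suppose that $\Delta\phi>0$. If equality holds in~\eqref{eq:inf}, then $\Lambda_\phi$ is amenable. The converse holds if $\phi_\sing=0$. On any non-amenable group, \eqref{eq:inf} is strict for some function $\langle\lambda(\cdot)a,a\rangle$ with $a\in\bbC[\G]$.
\end{cor}

\subsection{Limits along other sequences}\label{subs:local}

When condition (i) fails, we can still find the limit. Let $\Omega$ be the compact space of subsets of $\G$ that contain $e$, with the product topology. A sequence $(F_n)$ \textbf{converges locally} to a probability measure $\nu$ on $\Omega$ if the measures
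\[\nu_{F_n}:=\frac1{|F_n|}\sum_{g\in F_n}\delta_{g^{-1}F_n}\]
converge weakly to $\nu$. This is convergence in the sense of Benjamini and Schramm~\cite{BenSch}. Every sequence has a locally convergent subsequence, and right F\o lner sequences for $\G$ are those with limit $\delta_\G$.

Suppose that $B$ is bounded, positive and invertible, and commutes with left translations. For $S\in\Omega$, let $B_S$ be its compression to $\ell^2(S;\bbC^k)$, and let $\ell_B(S)$ be the trace of the $(e,e)$ block of $\log B_S$. Writing $A_{t,R}:=\min(A,R)+t$, define
\begin{equation}\label{eq:Delta-nu}
\Delta_\nu\phi:=\lim_{t\downarrow0}\ \lim_{R\to\infty}\ \exp\int\ell_{A_{t,R}}(S)\ d\nu(S).
\end{equation}
Both limits are monotone. One should think of this as the Fuglede--Kadison determinant of the compression of $A$ to a random subset with law $\nu$.

\begin{mainthm}\label{main:local}
Suppose that $\Delta\phi>0$ and that $(F_n)$ converges locally to $\nu$. Then
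\[(\det\phi_\ac[F_n])^{1/|F_n|}\to\Delta_\nu\phi.\]
Moreover, $(\det\phi[F_n])^{1/|F_n|}$ converges to $\Delta_\nu\phi$ if and only if $\phi_\sing$ is negligible along $(F_n)$.
\end{mainthm}

The nearest precedent that I know is in~\cite{GLZ}. For Toeplitz determinants on tori, that paper proves the existence of such limits when the density is bounded away from zero. Theorem~\ref{main:local} needs only an integrable logarithm, and Example~\ref{ex:zero} shows that this assumption cannot be dropped.

\subsection{The error on a finite set}

The necessity of condition (i) comes from a remainder term for~\eqref{eq:inf}. When $\Delta\phi>0$, set
\[G_\phi(F):=\log\det\phi[F]-|F|\log\Delta\phi.\]
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm, let $\theta(u):=e^u-1-u$, and define
\begin{equation}\label{eq:c}
c_\phi(s):=\frac1{2\pi}\int_\bbR\|A^{i\xi}(s)\|_2^2\ \frac{d\xi}{\xi^2(1+\xi^2)}\qquad(s\neq e).
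\end{equation}

\begin{mainthm}\label{main:gap}
Suppose that $\Delta\phi>0$. The following hold for every finite subset $F$ of $\G$.
\begin{itemize}
\item[a.] We have
\[G_\phi(F)\ge\sum_{s\neq e}c_\phi(s)\,|Fs\setminus F|,\]
and $c_\phi(s)>0$ whenever $\phi_\ac(s)\ne0$.
\item[b.] Assume that $\phi_\sing=0$ and that the spectrum of $L:=\log A$ lies in an interval of finite length $\omega>0$. Let $W(F):=\sum_s\|L(s)\|_2^2\,|Fs\setminus F|$. Then
\[\frac{\theta(-\omega)}{\omega^2}\,W(F)\le G_\phi(F)\le\frac{\theta(\omega)}{\omega^2}\,W(F).\]
\item[c.] Assume that $\phi$ is finitely supported and $\tau(A^{-1})<\infty$. Let $\partial F:=\sum_{s\in\supp\phi}|Fs\setminus F|$. There are positive constants $c$ and $C$, depending only on $\phi$, such that
\[c\cdot\partial F\le G_\phi(F)\le C\cdot\partial F.\]
\end{itemize}
The constant $1/2\pi$ in~\eqref{eq:c} is optimal, and for every $\omega$ so are both constants in part (b).
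\end{mainthm}

Part (b) is a non-asymptotic relative of the strong Szeg\H{o} theorem. Both of its constants tend to $1/2$ as $\omega\downarrow0$, and the classical strong theorem says that $G_\phi(F)-W(F)/2\to0$ along long intervals in $\bbZ$, for scalar $\phi$ with $\sum_s|s||L(s)|^2<\infty$.

Part (c) addresses~\cite[Prob.~3.8]{Aus}, which asks how the gap in~\eqref{eq:inf} is related to isoperimetry, particularly for Laplacians. If $\phi=\delta_e-\mu$ for a finitely supported symmetric probability measure $\mu$, then $\tau(A^{-1})=\sum_{n\ge0}\mu^{\ast n}(e)$. So whenever the random walk is transient, the quantity $\inf_{|F|\le n}G_\phi(F)/|F|$ is comparable to the isoperimetric profile $\inf_{|F|\le n}\partial F/|F|$, uniformly in $n$. The hypothesis of transience cannot be omitted: simple random walk on $\bbZ$ gives $G_\phi(\{1,\dots,n\})=\log(n+1)$.

\subsection{Determinantal measures}

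A positive contraction $Q$ on $\ell^2(\G)$ defines a \textbf{determinantal measure} $\bbP^Q$. This is the law of a random subset of $\G$ that contains each finite set $F$ with probability $\det Q[F]$; see~\cite{Lyo03}. In particular, $\bbP^{pI}$ is product measure with density $p$. One measure \textbf{dominates} another if it gives at least as much mass to every increasing event.

Suppose that $Q$ commutes with left translations, and identify it with the positive definite function $s\mapsto Q(s)$. On $\bbZ^d$, Lyons and Steif~\cite[Sec.~5]{LyoSte} proved that $\bbP^Q$ dominates $\bbP^{pI}$ if and only if $p\le\Delta Q$. The extension of this result to other groups, including the optimality of $\Delta Q$, is conjectured in~\cite[Sec.~5]{Lyo14}. The true threshold turns out to be the other side of~\eqref{eq:inf}.

\begin{mainthm}\label{main:dpp}
For any countable group $\G$, any $Q$ as above and any $p\in[0,1]$, the measure $\bbP^Q$ dominates $\bbP^{pI}$ if and only if
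\[p\le\inf_F\,(\det Q[F])^{1/|F|}.\]
In particular, it always does so for $p=\Delta Q$. If $\Delta Q>0$, then this value is optimal if and only if $\Lambda_Q$ is amenable. It is optimal for all $Q$ if and only if $\G$ is amenable.
\end{mainthm}

The complement of a sample from $\bbP^Q$ has law $\bbP^{I-Q}$. Hence the same statements hold for domination by product measure from above, at the density $1-\Delta(I-Q)$.

\section{Matrices, densities and determinants}\label{sec:background}

\subsection{Linear algebra}

We write $\tr$ for the un-normalized trace, and use freely that the determinant is monotone on positive semi-definite matrices. If $X\ge tI$ for some $t>0$ and $Y\ge0$, then
\begin{equation}\label{eq:perturb}
1\le\frac{\det(X+Y)}{\det X}=\det(I+Y^{1/2}X^{-1}Y^{1/2})\le\det(I+Y/t)\le e^{(\tr Y)/t}.
\end{equation}

By a \textbf{matrix probability measure} we mean a Borel measure $\sfM$ on $\bbR$ whose values are positive semi-definite matrices and whose total mass is $I$. If $f>0$ and both $f$ and $1/f$ are integrable for $\tr\sfM$, then
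\begin{equation}\label{eq:Jensen}
\Big(\int f\ d\sfM\Big)^{-1}\le\int f^{-1}\ d\sfM.
\end{equation}
Indeed, the block matrix $\int\left[\begin{smallmatrix}f&1\\1&1/f\end{smallmatrix}\right]\otimes d\sfM$ is positive semi-definite, and so is its Schur complement.

\subsection{Positive definite functions}\label{subs:density}

Let $\M$ be the von Neumann algebra of bounded operators on $\ell^2(\G;\bbC^k)$ that commute with left translations. For $B\in\M$, the $(g,h)$ block of $B$ is $B(g^{-1}h)$, and we write $B[F]$ for its compression to $\ell^2(F;\bbC^k)$. The functional $\tau$ is a faithful normal trace on $\M$ with $\tau(I)=k$, and $\tr B[F]=|F|\tau(B)$.

We take the following facts from~\cite[Sec.~2, especially Prop.~2.8]{Aus}. Each positive definite $\phi:\G\to\rmM_k$ is uniquely a sum $\phi_\ac+\phi_\sing$ of positive definite functions such that the minimal dilation of $\phi_\ac$ is contained in a multiple of $\lambda$, and that of $\phi_\sing$ is disjoint from $\lambda$. In addition, there is a unique non-negative self-adjoint operator $A$ affiliated to $\M$ whose spectral resolution $E$ satisfies
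\[\int x\ \tau E(dx)<\infty\qquad\hbox{and}\qquad\phi_\ac(s)=\int x\ E(dx)(s)\quad(s\in\G).\]
This is the density; it is $T^2$ in the notation of~\cite{Aus}. If $f$ is integrable for $\tau E$, then we define $f(A)(s)$, $f(A)[F]$ and $\tau(f(A))$ by the corresponding integrals of $f$. Thus $A[F]=\phi_\ac[F]$, and
\[\Delta\phi=\exp\int\log x\ \tau E(dx).\]
If $\Delta\phi>0$, then $E\{0\}=0$ and $\log x$ is integrable, so the unitaries $A^{i\xi}$ in~\eqref{eq:c} are well-defined. If $\phi$ is the kernel of a bounded operator, for instance if it is finitely supported, then $\phi_\sing=0$ and that operator is $A$.

\begin{lem}\label{lem:support}
Every bounded Borel function of $A$ leaves $\ell^2(\Lambda_\phi;\bbC^k)$ invariant.
\end{lem}

\begin{proof}
Put $\Lambda:=\Lambda_\phi$. The restriction of $\lambda$ to $\Lambda$ is a multiple of the regular representation of $\Lambda$. So $\phi_\ac|\Lambda$ has no singular part, and is the kernel of a density $A_0$ on $\ell^2(\Lambda;\bbC^k)$. Copy $A_0$ to each coset $g\Lambda$ by left translation, and take the direct sum. The result is affiliated to $\M$, and its kernel is $\phi_\ac$ because that function vanishes off $\Lambda$. By uniqueness, it equals $A$.
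\end{proof}

For each $s$, the number of pairs $(g,h)\in F^2$ with $g^{-1}h=s$ is $|F|-|Fs\setminus F|$. Since $\tau(BB^\ast)=\sum_s\|B(s)\|_2^2$, this gives
\begin{equation}\label{eq:boundary}
|F|\,\tau(BB^\ast)-\|B[F]\|_2^2=\sum_s\|B(s)\|_2^2\,|Fs\setminus F|\qquad(B\in\M).
\end{equation}

\section{Bounds for a single finite set}

\subsection{An inequality for matrix probability measures}

Let $\sfM$ be a $d$-by-$d$ matrix probability measure, and let $m:=\tr\sfM$. Write $\sfM(dx)=D(x)\,m(dx)$ with $D\ge0$, and define
\[\kappa(dx,dy):=\tr(D(x)D(y))\ m(dx)\,m(dy).\]
This is a symmetric non-negative measure on $\bbR^2$ with both marginals equal to $m$. For $m$-integrable functions $f$ and $f'$, it satisfies
\begin{equation}\label{eq:kappa}
\iint f(x)f'(y)\ d\kappa=\tr\Big(\int f\ d\sfM\cdot\int f'\ d\sfM\Big).
\end{equation}

\begin{prop}\label{prop:key}
Assume that $|x|+e^x$ is $m$-integrable, and let
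\[G:=\log\det\int e^x\ \sfM(dx)-\int x\ m(dx).\]
Then
\begin{equation}\label{eq:key-LB}
G\ge\iint_{x<y}\theta(x-y)\ d\kappa.
\end{equation}
If $e^{-x}$ is also $m$-integrable, then
\begin{equation}\label{eq:key-UB}
G\le\iint_{x<y}\theta(y-x)\ d\kappa.
\end{equation}
\end{prop}

The idea is to cut off the variable $x$ at a level $r$, and follow the change in $G$ as that level rises.

\begin{proof}
\emph{Step 1.}\quad For $r\in\bbR$, define
\[X(r):=\int e^{\min(x,r)}\ \sfM(dx),\qquad N(r):=e^{-r}X(r)=\int e^{-(r-x)_+}\ \sfM(dx),\]
and
\[g(r):=\log\det X(r)-\int\min(x,r)\ m(dx)=\log\det N(r)+\int(r-x)_+\ m(dx).\]
By dominated convergence, the first expression for $g(r)$ tends to $G$ as $r\to\infty$, and the second tends to $0$ as $r\to-\infty$.

The matrix $X(r)$ is positive definite and locally Lipschitz in $r$, with derivative $e^r\,\sfM(r,\infty)$ almost everywhere. So $g$ is locally Lipschitz, and
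\begin{equation}\label{eq:derivative}
g'(r)=\tr\big((N(r)^{-1}-I)\cdot\sfM(r,\infty)\big)\qquad\hbox{for a.e.}\ r.
\end{equation}
This is non-negative because $N(r)\le I$, and hence $G=\int_\bbR g'(r)\,dr$.

\medskip
\emph{Step 2.}\quad Any positive definite matrix $N$ satisfies $N^{-1}-I\ge I-N$. Inserting this into~\eqref{eq:derivative} and using~\eqref{eq:kappa}, we obtain
\[g'(r)\ge\iint_{x<r<y}(1-e^{x-r})\ d\kappa.\]
Since $\int_x^y(1-e^{x-r})\,dr=\theta(x-y)$, Tonelli's theorem gives~\eqref{eq:key-LB}.

\medskip
\emph{Step 3.}\quad If $e^{-x}$ is integrable, then~\eqref{eq:Jensen} gives $N(r)^{-1}\le\int e^{(r-x)_+}\,\sfM(dx)$. This time~\eqref{eq:derivative} becomes
\[g'(r)\le\iint_{x<r<y}(e^{r-x}-1)\ d\kappa.\]
Since $\int_x^y(e^{r-x}-1)\,dr=\theta(y-x)$, this gives~\eqref{eq:key-UB}.
\end{proof}

\subsection{Proof of Theorem~\ref{main:gap}}

\begin{proof}[Proof of Theorem~\ref{main:gap}]
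Let $\sfM$ be the compression to $\ell^2(F;\bbC^k)$ of the spectral resolution of $L=\log A$. Since $\Delta\phi>0$, Proposition~\ref{prop:key} applies with $d=k|F|$ and
\[G=\log\det\phi_\ac[F]-|F|\log\Delta\phi.\]
We have $G_\phi(F)\ge G$, with equality if $\phi_\sing=0$.

\medskip
\emph{Part (a).}\quad Two standard Fourier integrals give
\[\theta(-|u|)=|u|-(1-e^{-|u|})=\frac1\pi\int_\bbR(1-\cos\xi u)\Big(\frac1{\xi^2}-\frac1{1+\xi^2}\Big)\,d\xi,\]
and the last bracket equals $1/(\xi^2(1+\xi^2))$. Next, \eqref{eq:kappa} and~\eqref{eq:boundary} give
\[\iint\big(1-\cos\xi(x-y)\big)\ d\kappa=k|F|-\|A^{i\xi}[F]\|_2^2=\sum_s\|A^{i\xi}(s)\|_2^2\,|Fs\setminus F|.\]
By the symmetry of $\kappa$ and Tonelli's theorem, it follows that
\begin{equation}\label{eq:LB-identity}
\iint_{x<y}\theta(x-y)\ d\kappa=\frac12\iint\theta(-|x-y|)\ d\kappa=\sum_{s\ne e}c_\phi(s)\,|Fs\setminus F|.
\end{equation}
So the inequality in part (a) follows from~\eqref{eq:key-LB}.

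If $\phi_\ac(s)\ne0$, then the $\rmM_k$-valued measure $E(\cdot)(s)$ on $(0,\infty)$ is nonzero. The function $\xi\mapsto A^{i\xi}(s)$ is the Fourier transform of its image under $\log$. This function is therefore continuous and not identically zero, so $c_\phi(s)>0$.

\medskip
\emph{Part (b).}\quad The function $\theta(u)/u^2=\int_0^1(1-t)e^{tu}\,dt$ is increasing on $\bbR$, and $|x-y|\le\omega$ on the support of $\kappa$. Also, by~\eqref{eq:kappa} and~\eqref{eq:boundary},
\[\iint_{x<y}(x-y)^2\ d\kappa=|F|\,\tau(L^2)-\|L[F]\|_2^2=W(F).\]
Now apply~\eqref{eq:key-LB} and~\eqref{eq:key-UB}.

\medskip
\emph{Part (c).}\quad The lower bound follows from part (a). For the upper bound, use~\eqref{eq:key-UB} together with $\theta(u)\le e^u+e^{-u}-2$:
\[G_\phi(F)\le\iint(e^{x-y}-1)\ d\kappa=\tr(A[F]\cdot A^{-1}[F])-k|F|.\]
Let $\beta(s):=\tr(\phi(s)A^{-1}(s^{-1}))$. Counting pairs as for~\eqref{eq:boundary}, the trace on the right equals $\sum_s\beta(s)(|F|-|Fs\setminus F|)$. The finite sum $\sum_s\beta(s)$ equals $k$, as one sees by letting $t\downarrow0$ in the identity
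\[\sum_s\tr\big(\phi(s)(A+t)^{-1}(s^{-1})\big)=\tau\big(A(A+t)^{-1}\big).\]
Therefore $G_\phi(F)\le-\sum_s\beta(s)|Fs\setminus F|\le\max_s|\beta(s)|\cdot\partial F$.

\medskip
\emph{Optimality.}\quad Take $\G=\bbZ$, $k=1$ and $F=\{0\}$. Let the density, viewed as a function on the circle, equal $e^\omega$ on a set of measure $p$ and $1$ elsewhere. Then $\sfM=(1-p)\delta_0+p\delta_\omega$, so
\[G_\phi(F)=\log(1-p+pe^\omega)-p\omega\qquad\hbox{and}\qquad W(F)=p(1-p)\omega^2.\]
By~\eqref{eq:LB-identity}, the right-hand side in part (a) is $p(1-p)\theta(-\omega)$. The ratio $G_\phi(F)/(p(1-p))$ tends to $\theta(\omega)$ as $p\downarrow0$ and to $\theta(-\omega)$ as $p\uparrow1$. So none of the three constants can be improved.
\end{proof}

In particular, we have recovered~\eqref{eq:inf}, which is trivial when $\Delta\phi=0$.

\section{Limits along sequences}

\subsection{The absolutely continuous part}

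Recall the functions $\ell_B$ and the operators $A_{t,R}$ from Subsection~\ref{subs:local}.

\begin{lem}\label{lem:local}
If $B\in\M$ is positive and invertible, then $\ell_B$ is continuous on $\Omega$, and every finite $F$ satisfies
\[\frac1{|F|}\log\det B[F]=\int\ell_B\ d\nu_F.\]
\end{lem}

\begin{proof}
Let $P_S$ be the projection onto $\ell^2(S;\bbC^k)$. Then $\ell_B(S)$ is the trace of the $(e,e)$ block of $\log(P_SBP_S+I-P_S)$. The operator inside this logarithm is strongly continuous in $S$, and its spectrum stays in a fixed compact subinterval of $(0,\infty)$. Continuity follows by approximating $\log$ with polynomials on that interval.

By translation invariance, the $(g,g)$ block of $\log B[F]$ has trace $\ell_B(g^{-1}F)$. Now sum over $g\in F$.
\end{proof}

Since $\log$ is operator monotone, $\ell_B(S)$ is increasing in $B$. Since $\log x\le x$, it is at most $\tau(B)$. Therefore the limits
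\[h_t(\nu):=\lim_{R\to\infty}\int\ell_{A_{t,R}}\ d\nu\qquad(t>0)\]
exist and are finite, and they decrease as $t\downarrow0$. This justifies~\eqref{eq:Delta-nu}, which says that $\log\Delta_\nu\phi=\lim_{t\downarrow0}h_t(\nu)$.

To remove the truncations, we need errors that are uniform over all finite sets.

\begin{lem}\label{lem:truncate}
For every finite $F$ and all $t,R>0$, we have
\begin{equation}\label{eq:top}
0\le\frac1{|F|}\log\frac{\det(A[F]+tI)}{\det A_{t,R}[F]}\le\frac1t\int(x-R)_+\ \tau E(dx).
\end{equation}
If $\Delta\phi>0$, then also
\begin{equation}\label{eq:bottom}
0\le\frac1{|F|}\log\frac{\det(A[F]+tI)}{\det A[F]}\le\int\log(1+t/x)\ \tau E(dx).
\end{equation}
\end{lem}

\begin{proof}
For~\eqref{eq:top}, apply~\eqref{eq:perturb} with $X=A_{t,R}[F]$ and $Y=(A-R)_+[F]$. For~\eqref{eq:bottom}, apply~\eqref{eq:Jensen} to the compression of $E$. For each $u>0$, this gives
\[\frac d{du}\log\det(A[F]+uI)=\tr(A[F]+uI)^{-1}\le|F|\int\frac{\tau E(dx)}{x+u}.\]
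Now integrate over $0<u<t$.
\end{proof}

\begin{cor}\label{cor:ac}
If $(F_n)$ converges locally to $\nu$, then
\[\frac1{|F_n|}\log\det(A[F_n]+tI)\to h_t(\nu)\qquad\hbox{for every}\ t>0.\]
If also $\Delta\phi>0$, then $(\det A[F_n])^{1/|F_n|}\to\Delta_\nu\phi$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:local} gives $|F_n|^{-1}\log\det A_{t,R}[F_n]\to\int\ell_{A_{t,R}}\,d\nu$. The right-hand side of~\eqref{eq:top} does not depend on $F$, and tends to $0$ as $R\to\infty$. This proves the first assertion. If $\Delta\phi>0$, then the right-hand side of~\eqref{eq:bottom} tends to $0$ as $t\downarrow0$ by dominated convergence, and the second assertion follows in the same way.
\end{proof}

\subsection{The singular part}

\begin{lem}\label{lem:negligible}
Let $(F_n)$ be any sequence of finite sets, and put $X_n:=\phi_\ac[F_n]$ and $Y_n:=\phi_\sing[F_n]$.
\begin{itemize}
\item[a.] If $\phi_\sing$ is negligible along $(F_n)$, then every $t>0$ satisfies
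\[\log\det(X_n+tI+Y_n)-\log\det(X_n+tI)=o(|F_n|).\]
\item[b.] If each $X_n$ is invertible and $\log\det(X_n+Y_n)-\log\det X_n=o(|F_n|)$, then $\phi_\sing$ is negligible along $(F_n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $d_n:=k|F_n|$, and choose $C$ so that $\tr X_n$ and $\tr Y_n$ are at most $Cd_n$.

\medskip
\emph{Part (a).}\quad Let $m_n$ be the number of eigenvalues of $Y_n$ above $\eps$. By~\eqref{eq:perturb} and the concavity of $\log$, the difference in question lies between $0$ and
\[\log\det(I+Y_n/t)\le\frac{\eps d_n}t+m_n\log\Big(1+\frac{Cd_n}{tm_n}\Big),\]
where the last term is $0$ if $m_n=0$. That term is $o(d_n)$ because $m_n=o(d_n)$, and $\eps$ is arbitrary.

\medskip
\emph{Part (b).}\quad Fix $\eps,R>0$. By assumption, $Z_n:=X_n^{-1/2}Y_nX_n^{-1/2}$ satisfies $\log\det(I+Z_n)=o(d_n)$, so it has only $o(d_n)$ eigenvalues above $\eps/R$. Hence
\[\langle Y_nv,v\rangle\le(\eps/R)\langle X_nv,v\rangle\]
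on a subspace of codimension $o(d_n)$. The bound on $\tr X_n$ gives $\langle X_nv,v\rangle\le R\|v\|^2$ on a subspace of codimension at most $Cd_n/R$. Intersect these subspaces and apply the min-max principle: $Y_n$ has at most $Cd_n/R+o(d_n)$ eigenvalues above $\eps$. Finally, let $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:Folner-negligible}
If $(F_n)$ is right F\o lner for $\G$, then $\phi_\sing$ is negligible along $(F_n)$.
\end{lem}

\begin{proof}
Write $\phi_\sing=V^\ast\pi(\cdot)V$, where $\pi$ is disjoint from $\lambda$ and $V:\bbC^k\to H_\pi$. By disjointness, $0\oplus I$ lies in $(\pi\oplus\lambda)(\G)''$; see~\cite[Prop.~5.2.4]{Dix}. So, given $\eta>0$, the bicommutant theorem provides $a\in\bbC[\G]$ with
\[\|\pi(a)V\|_2<\eta\qquad\hbox{and}\qquad\|a-\delta_e\|_{\ell^2}<\eta.\]

Let $F_n':=\{g\in F_n:\ g\cdot\supp a\subset F_n\}$, so that $|F_n\setminus F_n'|=o(|F_n|)$. Define two operators on $\ell^2(F_n;\bbC^k)$ by
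\[J_n(\delta_g\otimes v):=\pi(g)Vv\qquad\hbox{and}\qquad K_n(\delta_g\otimes v):=1_{F_n'}(g)\sum_ha(h)\,\delta_{gh}\otimes v.\]
Then $J_n^\ast J_n=\phi_\sing[F_n]$, and $J_nK_n(\delta_g\otimes v)=\pi(g)\pi(a)Vv$ for $g\in F_n'$. It follows that
\[\|J_nK_n\|_2^2\le\eta^2|F_n|\qquad\hbox{and}\qquad\|I-K_n\|_2^2\le k\eta^2|F_n|+o(|F_n|).\]
Let $P_n$ be the spectral projection of $J_n^\ast J_n$ for the interval $(\eps,\infty)$. Since $\eps P_n\le J_n^\ast J_n$, we have
\[(\tr P_n)^{1/2}=\|P_n\|_2\le\|P_nK_n\|_2+\|I-K_n\|_2\le\eps^{-1/2}\|J_nK_n\|_2+\|I-K_n\|_2.\]
Thus $\limsup_n\tr P_n/|F_n|\le\eta^2(\eps^{-1/2}+k^{1/2})^2$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Completed proofs of Theorems~\ref{main:iff} and~\ref{main:local}}

We first record a bound that does not require $\Delta\phi>0$. Suppose that $(F_n)$ converges locally to $\nu$ and that $\phi_\sing$ is negligible along it. By Lemma~\ref{lem:negligible}(a) and Corollary~\ref{cor:ac}, $|F_n|^{-1}\log\det(\phi[F_n]+tI)$ tends to $h_t(\nu)$ for each $t>0$. Letting $t\downarrow0$, we obtain
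\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\,(\det\phi[F_n])^{1/|F_n|}\le\Delta_\nu\phi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main:local}]
The first assertion is contained in Corollary~\ref{cor:ac}. The limit $\Delta_\nu\phi$ is positive by~\eqref{eq:inf} applied to $\phi_\ac$.

If $\phi_\sing$ is negligible, then the convergence for $\phi$ follows from~\eqref{eq:limsup} and the inequality $\phi[F_n]\ge\phi_\ac[F_n]$. Conversely, if $\phi$ and $\phi_\ac$ give the same positive limit, then Lemma~\ref{lem:negligible}(b) shows that $\phi_\sing$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:iff}]
\emph{Sufficiency.}\quad Assume (i) and (ii). It is enough to prove~\eqref{eq:Szego} along every locally convergent subsequence, so suppose that $(F_n)$ converges locally to $\nu$. The set $\{S:s\notin S\}$ is clopen in $\Omega$, and its measure under $\nu_F$ is $|Fs\setminus F|/|F|$. So (i) implies that $\nu$-almost every $S$ contains $\Lambda_\phi$.

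Consider such an $S$, and let $B:=A_{t,R}$. By Lemma~\ref{lem:support}, the subspace $\ell^2(\Lambda_\phi;\bbC^k)$ reduces both $B$ and $B_S$, and these operators agree on it. Therefore $\ell_B(S)=\tau(\log B)$. By monotone convergence in~\eqref{eq:Delta-nu}, it follows that $\Delta_\nu\phi=\Delta\phi$. Now~\eqref{eq:Szego} follows from~\eqref{eq:inf} and~\eqref{eq:limsup}.

\medskip
\emph{Necessity.}\quad Assume~\eqref{eq:Szego} and that $\Delta\phi>0$, so $G_\phi(F_n)=o(|F_n|)$. By Theorem~\ref{main:gap}(a), we have $|F_ns\setminus F_n|=o(|F_n|)$ whenever $\phi_\ac(s)\ne0$. The elements $s$ with this property form a subgroup, since $|Fs\setminus F|$ is subadditive in $s$ and unchanged by inverting $s$. This proves (i).

Next, \eqref{eq:inf} applied to $\phi_\ac$ shows that each $\phi_\ac[F_n]$ is invertible and
\[0\le\log\det\phi[F_n]-\log\det\phi_\ac[F_n]\le G_\phi(F_n)=o(|F_n|).\]
So (ii) follows from Lemma~\ref{lem:negligible}(b).
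\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inf}]
A subgroup $\Lambda$ is amenable if and only if some sequence in $\G$ is right F\o lner for $\Lambda$. For the less obvious direction, fix a finite subset $K$ of $\Lambda$. Both $\sum_{s\in K}|Fs\setminus F|$ and $|F|$ are additive over the pieces $F\cap g\Lambda$, so their ratio is no larger for some piece than it is for $F$. That piece can be translated into $\Lambda$.

Equality holds in~\eqref{eq:inf} if and only if some sequence satisfies~\eqref{eq:Szego}. So the first two assertions follow from Theorem~\ref{main:iff}.

If $\G$ is not amenable, then some finite symmetric set $K$ generates a non-amenable subgroup. Take $a:=(|K|+1)\delta_e+\sum_{s\in K}\delta_s$ and $\phi:=\langle\lambda(\cdot)a,a\rangle$. This function is finitely supported and positive on $K$. Its density satisfies $A\ge I$, because $\|v\ast a\|\ge\|v\|$ for all $v\in\ell^2(\G)$. Hence $\Delta\phi>0$ and $\Lambda_\phi$ is not amenable.
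\end{proof}

\subsection{Further remarks}\label{subs:rmks}

\subsubsection*{\emph{The role of the hypotheses}}

Conditions (i) and (ii) are not necessary in Theorem~\ref{main:iff} when $\Delta\phi=0$. For instance, if $\phi=\mathrm{diag}(\phi_1,0)$, then every determinant in~\eqref{eq:Szego} vanishes, whatever $\phi_1$ and $(F_n)$ may be. Positivity is needed in Theorem~\ref{main:local} as well.

\begin{ex}\label{ex:zero}
On $\bbZ$, let $\phi$ be the Fourier transform of the indicator function of a half-circle. Then $\det\phi[\{1,\dots,n\}]=e^{-nM_n}$, where $M_n\to\infty$ by Szeg\H{o}'s theorem. Form $F_n$ by adding $\lceil n\sqrt{M_n}\rceil$ points at distance at least $n$ from this interval and from each other. These sets converge locally to $\nu=\delta_{\{0\}}$, and $\Delta_\nu\phi=\phi(0)=1/2$. However, Fischer's inequality gives $\det\phi[F_n]\le e^{-nM_n}$, so $(\det\phi[F_n])^{1/|F_n|}\to0$.
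\end{ex}

The next example shows that the local limit does not decide condition (ii).

\begin{ex}
On $\bbZ^2$, let $\phi:=\delta_0+1_{\bbZ\times\{0\}}$. The second summand is singular, so $\Delta\phi=1$ and $\Lambda_\phi$ is trivial. The sets $\{0\}\times\{1,\dots,n\}$ and $\{n,2n,\dots,n^2\}\times\{1,\dots,n\}$ have the same local limit. Their normalized determinants are $2$ and $(n+1)^{1/n}$, respectively.
\end{ex}

On a non-amenable group, condition (ii) can even fail along every sequence.

\begin{ex}\label{ex:tree}
Let $\G$ be free on $a$ and $b$, and let $\psi:=1_{\langle a\rangle}+1_{\langle b\rangle}$. Each summand is associated to a representation generated by a vector with infinite stabilizer. Since $\lambda$ has no such nonzero vector, $\psi$ is singular.

The matrix $\psi[F]$ is the Gram matrix of the vectors $\delta_{g\langle a\rangle}+\delta_{g\langle b\rangle}$ for $g\in F$. These are the incidence vectors of distinct edges in the Bass--Serre tree of $\langle a\rangle\ast\langle b\rangle$, so they are linearly independent. As $\psi[F]$ has integer entries, $\det\psi[F]\ge1$ for every $F$, although $\Delta\psi=0$.

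Now let $\phi:=\delta_e+\psi$. Then $\Lambda_\phi$ is trivial and $\Delta\phi=1$, but Minkowski's determinant inequality gives $(\det\phi[F])^{1/|F|}\ge2$ for every $F$. So the converse in Corollary~\ref{cor:inf} needs its assumption on $\phi_\sing$.
\end{ex}

\begin{prob}
Does every non-amenable group carry a singular positive definite function that is negligible along no sequence?
\end{prob}

\subsubsection*{\emph{Comparison with previous work}}

Laptev and Safarov~\cite{LapSaf} estimate the remainder in the Berezin inequality for a compression by the Hilbert--Schmidt norm of the off-diagonal corner. For a bounded and invertible density, estimates of that kind already compare $G_\phi(F)$ with $\sum_s\|\phi(s)\|_2^2|Fs\setminus F|$, and this would suffice for the last assertion of Corollary~\ref{cor:inf}. But their constants involve the second derivative of $\log$ on the spectrum. The lower bound in Proposition~\ref{prop:key} needs no control of the spectrum, and this is what lets Theorem~\ref{main:iff} cover every $\phi$ with $\Delta\phi>0$. The constants $\theta(\pm\omega)/\omega^2$ are familiar from Bennett's inequality and from Bach's bounds for self-concordant functions~\cite{Bach}.

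Nikolski and Pushnitski~\cite{NikPus} examine the role of the F\o lner condition for multiplicative Toeplitz matrices. Their principal non-F\o lner example is the sequence $\{1,\dots,n\}$ in the multiplicative group of positive rationals, which is studied further in~\cite{GLZ}. This sequence converges locally, so Theorem~\ref{main:local} applies to it.

Lemma~\ref{lem:local} is the usual polynomial approximation argument, as found in~\cite{Den}. Lyons~\cite{Lyo05} treats determinants of graph Laplacians along local limits. The truncation~\eqref{eq:top} appears in~\cite{GLZ}, and~\eqref{eq:bottom} is the extra ingredient that handles small eigenvalues. In Lemma~\ref{lem:Folner-negligible}, the idea of suppressing the singular part by approximating a central projection is taken from~\cite{Aus}.

\section{Stochastic domination}

Theorem~\ref{main:dpp} follows from Corollary~\ref{cor:inf} and a statement about finite matrices. In this section $Q[F]$ denotes a principal submatrix, and the empty determinant is $1$.

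\begin{prop}\label{prop:dom}
Let $Z$ be a finite set, let $Q$ be a positive contraction on $\ell^2(Z)$, and let $0<p\le1$. If $\det Q[F]\ge p^{|F|}$ for every $F\subset Z$, then $\bbP^Q$ dominates $\bbP^{pI}$.
\end{prop}

\begin{proof}
Let $f(F):=\log\det Q[F]$. This is finite by assumption, and it is submodular by the Hadamard--Fischer--Koteljanskii inequality~\cite[Sec.~7.8]{HorJoh}:
\[f(F\cup F')+f(F\cap F')\le f(F)+f(F').\]
Let $X$ have law $\bbP^Q$.

\medskip
\emph{Step 1.}\quad We claim that, if $U\subset S\subset Z$ and $i\notin S$, then
\begin{equation}\label{eq:conditional}
\bbP^Q(i\in X\mid X\cap S=U)\ge e^{f(S\cup\{i\})-f(S)}
\end{equation}
whenever the conditioning event has positive probability.

Given that $U\subset X$, the set $X\setminus U$ is determinantal. Its kernel $K$ is the Schur complement of $Q[U]$ in $Q$, which is again a positive contraction. By inclusion-exclusion, this set avoids any $T\subset Z\setminus U$ with probability $\det(I-K)[T]$. Taking $T:=S\setminus U$, Fischer's inequality gives
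\[\det(I-K)[T\cup\{i\}]\le(1-K_{ii})\cdot\det(I-K)[T].\]
So the left-hand side of~\eqref{eq:conditional} is at least $K_{ii}=e^{f(U\cup\{i\})-f(U)}$. The claim follows by submodularity.

\medskip
\emph{Step 2.}\quad For $x\in\bbR^Z$, write $x(F):=\sum_{i\in F}x_i$. Let $\mathcal P$ be the set of all $x$ such that $x(F)\le f(F)$ for every $F$. Each $x\in\mathcal P$ has non-positive coordinates. Call $F$ \textbf{tight} for $x$ if $x(F)=f(F)$. By submodularity, unions and intersections of tight sets are tight. Let $\mathcal B$ be the compact set of those $x\in\mathcal P$ for which $Z$ is tight.

Fix an increasing event $\mathcal U$. For $x\in\mathcal P$, let $u(x)$ be its probability when the points $i$ are included independently with probabilities $p_i:=e^{x_i}$. By assumption, the constant vector $\log p$ lies in $\mathcal P$. Raise its coordinates one at a time, staying in $\mathcal P$, until each point of $Z$ belongs to a tight set. This produces an element of $\mathcal B$ without decreasing $u$. Hence
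\[\bbP^{pI}(\mathcal U)\le\max_{\mathcal B}u.\]
Among the maximizers, choose one $x$ of largest Euclidean norm.

\medskip
\emph{Step 3.}\quad We show that, for any distinct $i$ and $j$, some tight set for $x$ contains exactly one of them. If not, then $x+r(\delta_i-\delta_j)\in\mathcal B$ for all small $|r|$. With the other coordinates fixed, we can write
\[u=\alpha_0+\alpha_1p_i+\alpha_2p_j+\alpha_3p_ip_j,\]
where $\alpha_1,\alpha_2\ge0$ because $\mathcal U$ is increasing. Along our segment, $p_ip_j$ is constant, while $p_i$ and $p_j$ are multiples of $e^r$ and $e^{-r}$. So $u$ is convex in $r$. It has a maximum at the interior point $r=0$, and is therefore constant on the segment. Since the squared norm is strictly convex in $r$, this contradicts our choice of $x$.

\medskip
\emph{Step 4.}\quad Take a maximal chain $\emptyset=S_0\subset S_1\subset\dots\subset S_N=Z$ of distinct tight sets. Each difference $S_m\setminus S_{m-1}$ is a single point $i_m$. Otherwise Step 3 would give a tight set $T$ that separates two of its points, and we could insert $S_{m-1}\cup(T\cap S_m)$ into the chain. Therefore
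\[x_{i_m}=f(S_m)-f(S_{m-1})\qquad(m=1,\dots,N).\]
Now reveal $X$ in the order $i_1,\dots,i_N$. By~\eqref{eq:conditional}, the conditional probability that $i_m\in X$ is always at least $e^{x_{i_m}}$. So we can couple $X$, one point at a time, to contain a sample from the product measure with these parameters. This gives $\bbP^Q(\mathcal U)\ge u(x)\ge\bbP^{pI}(\mathcal U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:dpp}]
The event $\{F\subset X\}$ is increasing, so domination implies that $\det Q[F]\ge p^{|F|}$ for every finite $F$. Conversely, assume these inequalities. The case $p=0$ is trivial. For $p>0$, Proposition~\ref{prop:dom} gives domination on every finite subset of $\G$, and a weak limit of monotone couplings gives it on the whole of $\G$.

Domination at $p=\Delta Q$ now follows from~\eqref{eq:inf}. Since $Q$ has no singular part, Corollary~\ref{cor:inf} gives the criterion for optimality when $\Delta Q>0$. If $\G$ is amenable, then~\eqref{eq:inf} is an equality for every $Q$, by Theorem~\ref{main:iff}. If it is not, then a small multiple of the function constructed in the proof of Corollary~\ref{cor:inf} is a positive contraction for which~\eqref{eq:inf} is strict.
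\end{proof}

The sequential coupling in Step 4 is the method of Lyons and Steif~\cite{LyoSte}, who use the lexicographic order of $\bbZ^d$. Here the order is chosen separately for each increasing event. The set $\mathcal B$ is Edmonds' base polytope~\cite{Edm}, and the use of convexity along the directions $\delta_i-\delta_j$ comes from pipage rounding~\cite{AgeSvi}. Liggett and Steif~\cite{LigSte} give criteria for domination of a similar form for certain positively associated measures.

\end{document}
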